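\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{The independence number of hypergraphs\\ with a forbidden subhypergraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a $k$-uniform hypergraph with $n$ vertices, average degree $d$ and no Berge copy of $K_r$ has an independent set of size $\Omega(n(\log d/d)^{1/(k-1)})$. This is best possible, and extends the recently proved conjecture of Ajtai, Erd\H{o}s, Koml\'os and Szemer\'edi to every uniformity. We then ask which single forbidden hypergraphs $F$ force a gain of $(\log d)^{1/(k-1)-o(1)}$ over the Tur\'an bound. We characterize them among all $4$-uniform $F$, and among all linear $F$ for every $k\ge4$. The lower bounds hold in terms of the degree sequence. As a byproduct, the Ramsey number of the $3$-uniform tight path with three edges versus a clique of order $n$ is $\Theta(n^2/\log n)$.
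\end{abstract}

\section{Introduction}

A \emph{$k$-graph} $H$ consists of a finite vertex set $V(H)$ and a family $E(H)$ of $k$-subsets of it, called edges. A set of vertices is independent if it contains no edge, and $\alpha(H)$ is the largest size of such a set. The degree $d(v)$ is the number of edges containing $v$. The \emph{shadow} of $H$ is the graph of all pairs covered by an edge. A \emph{cycle} is a cyclic sequence $v_1,e_1,\dots,v_j,e_j$ of $j\ge2$ distinct vertices and distinct edges with $v_i,v_{i+1}\in e_i$. We call $H$ \emph{linear} if any two edges share at most one vertex, and \emph{$F$-free} if it contains no copy of $F$, induced or not. We always write $t=k-1$. Logarithms are natural, and constants may depend on $k$ and on the forbidden configuration.

Spencer \cite{Sp} extended Tur\'an's bound by showing that $\alpha(H)=\Omega(n/d^{1/t})$ for a $k$-graph with $n$ vertices and average degree $d\ge1$. Caro and Tuza \cite{CT} proved a degree sequence version. For graphs, forbidding a clique gains a factor $\log d$. Ajtai, Koml\'os and Szemer\'edi \cite{AKS} proved this for triangles, and Ajtai, Erd\H{o}s, Koml\'os and Szemer\'edi \cite{AEKS} conjectured it for every $K_r$. Shearer \cite{Sh} obtained the factor $\log d/\log\log d$, and the conjecture was recently proved by OpenAI \cite{OAI}. Degree sequence bounds for $K_r$-free graphs were given by Dutta, Mubayi and Subramanian \cite{DMS}, and with the optimal order by Davies, Dhawan, Methuku, Nguyen and Seo \cite{DDMNS}.

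Caro and Tuza \cite{CT} asked how such improvements extend to hypergraphs. The natural target is
\begin{equation}\label{target}
\alpha(H)=\Omega\left(n\left(\frac{\log d}{d}\right)^{1/t}\right).
\end{equation}
Random $k$-graphs with their short cycles removed show that no more can be expected if every forbidden configuration contains a cycle. The bound (\ref{target}) is known for linear $k$-graphs \cite{AKPSS,DLR} and for triangle-free $k$-graphs \cite{CM1,LP}; see \cite{DMS,DLMVY} for degree sequence bounds in the linear setting. Ajtai et al.\ \cite{AEKS} asked whether forbidding $K_4^{(3)}$ gives an unbounded gain. Frieze and Mubayi \cite{FM} conjectured that (\ref{target}), and even its coloring analogue, holds whenever one fixed $k$-graph is forbidden. Cooper and Mubayi \cite{CM2} gave a negative answer to both. This leaves the following question.

\medskip
\noindent\emph{Which forbidden configurations force a logarithmic gain over Spencer's bound?}

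\subsection{Hypergraphs without Berge cliques}

A \emph{Berge $K_r$} consists of $r$ vertices and $\binom r2$ distinct edges, one containing each pair of these vertices. In the theorems below, $d_v=d(v)+3$.

\begin{theorem}\label{berge}
For every $k\ge2$ and $r\ge3$ there exists $c>0$ such that every $k$-graph $H$ with no Berge $K_r$ satisfies
$$\alpha(H)\ge c\sum_{v\in V(H)}\left(\frac{\log d_v}{d_v}\right)^{1/t}.$$
\end{theorem}

Half of the vertices have degree at most $2d$, so (\ref{target}) follows. It was known for $r=3$ \cite{CM1,LP} and for $k=2$ \cite{OAI}.

\subsection{A single forbidden hypergraph}

\begin{definition}
A vertex $v$ is a \emph{joint} of an edge $e$ of $F$ if $v$ and $e$ are consecutive on some cycle of $F$. We call $F$ \emph{thin} if every edge has at most two joints.
\end{definition}

Every graph is thin. So is the \emph{expansion} of any multigraph, obtained by adding $k-2$ new vertices to each edge. Loose cycles and expanded cliques are examples. We assume throughout that $F$ has no isolated vertices.

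\begin{theorem}\label{thin}
For every $k\ge3$ and every thin $k$-graph $F$ there exists $c>0$ such that every $F$-free $k$-graph $H$ satisfies
$$\alpha(H)\ge c\sum_{v\in V(H)}\left(\frac{\log d_v}{d_v\log\log d_v}\right)^{1/t}.$$
\end{theorem}

The closest earlier result that we know concerns the loose triangle, where Basu, Dhawan and Methuku \cite{BDM} gained a power of $\log\log n$ in the bound in terms of $n$.

Theorem \ref{thin} has a converse. Let $\rho_F(d)$ be the infimum of $\alpha(H)/|V(H)|$ over all $F$-free $k$-graphs of average degree at most $d$.

\begin{theorem}\label{converse}
Let $k\ge4$, and let $F$ be a $k$-graph that is not thin.
\begin{enumerate}
\item[(i)] If $k$ is even and any two edges of $F$ share at most three vertices, then $\rho_F(d)=\Theta(d^{-1/t})$.
\item[(ii)] If $k$ is odd and $F$ is linear, then $\rho_F(d)=O((\log\log d/d)^{1/t})$.
\end{enumerate}
\end{theorem}

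The intersection condition in (i) is automatic for $k=4$. If $F$ has no cycle, then $F$-free $k$-graphs have bounded chromatic number (Lemma \ref{forest}). We therefore obtain the following classification.

\begin{corollary}\label{class}
Let $F$ be any $4$-graph, or any linear $k$-graph with $k\ge4$. As $d\to\infty$,
$$\rho_F(d)=\begin{cases}
\Theta(1)&\text{if $F$ has no cycle},\\
d^{-1/t}(\log d)^{1/t+o(1)}&\text{if $F$ is thin and has a cycle},\\
d^{-1/t}(\log d)^{o(1)}&\text{if $F$ is not thin}.
\end{cases}$$
For even $k$ the last line is $\Theta(d^{-1/t})$.
\end{corollary}

\subsection{Triple systems}

The assumption $k\ge4$ cannot be dropped. Let $K_{1,s,s}$ be the complete $3$-partite $3$-graph with parts of sizes $1,s,s$. It is not thin when $s\ge2$.

\begin{theorem}\label{link}
For every $s\ge2$ there exists $c>0$ such that every $K_{1,s,s}$-free $3$-graph $H$ satisfies
$$\alpha(H)\ge c\sum_{v\in V(H)}\left(\frac{\log d_v}{d_v}\right)^{1/2}.$$
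\end{theorem}

The Ramsey number of the tight path $P_3=\{abc,bcd,cde\}$ versus $K_n^{(3)}$ was known to lie between $\Omega(n^2/\log n)$ and $O(n^2)$. Its order was left open in \cite{CM2}; see also \cite{BDM}.

\begin{corollary}\label{ramsey}
$R(P_3,K_n^{(3)})=\Theta(n^2/\log n)$.
\end{corollary}

Section 2 reduces the degree sequence bounds to statements about vertex weights. Sections 3 and 4 contain the two main technical results, Theorems \ref{shadow} and \ref{soft}. The lower bounds are deduced in Section 5, and the constructions for Theorem \ref{converse} are given in Section 6. Section 7 lists what remains open.

\section{From weights to degree sequences}

For vertex weights $w$ and a set $X$, write $w(X)=\sum_{v\in X}w_v$ and $w^X=\prod_{v\in X}w_v$. Put
$$P(w)=\sum_{e\in E(H)}w^e,\qquad b_w(X)=\sum_{e\supseteq X}w^{e\setminus X}.$$
Let $\gamma(x)$ be one of the functions $\log x$ and $\log x/\log\log x$.

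\begin{definition}
A class of $k$-graphs, closed under induced subhypergraphs, \emph{has gain $\gamma$} if there are $c,p_0>0$ with the following property. If $H=(V,E)$ is in the class, $p\le p_0$, and $w:V\to(0,p]$ satisfies $P(w)\le\gamma(1/p)w(V)$, then $\alpha(H)\ge c\,w(V)$.
\end{definition}

\begin{lemma}\label{weights}
If $H$ belongs to a class with gain $\gamma$, then $\alpha(H)=\Omega\big(\sum_v(\gamma(d_v)/d_v)^{1/t}\big)$ for any numbers $d_v\ge\max\{d(v),3\}$.
\end{lemma}

\begin{proof}
The definition implies that all weights $w\le p\le p_0$ satisfy
\begin{equation}\label{linear}
\alpha(H)\ge c\big(w(V)-P(w)/\gamma(1/p)\big).
\end{equation}
At the cost of a constant factor, we may assume that every $d_v$ exceeds a large constant. Put
$$w_v=\left(\frac{\gamma(d_v)}{16t\,d_v}\right)^{1/t},\qquad V_i=\{v:2^i\le\log d_v<2^{i+1}\},\qquad p_i=\exp(-2^i/(4t)).$$
For $v\in V_i$ we have $\sqrt{w_v}\le p_i$ and $\gamma(d_v)\le8t\gamma(1/p_i)$. By the AM--GM inequality,
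$$\sum_{e\subseteq V_i}w^e\le\sum_{v\in V_i}d_vw_v^k\le\tfrac12\gamma(1/p_i)w(V_i).$$

Fix an integer $q$ with $2^q\ge16t$. Keep only the sets $V_i$ with $i$ in one residue class modulo $q$, chosen to retain weight at least $w(V)/q$. Select each remaining vertex independently with probability $\sqrt{w_v}$. Discard a selected $v\in V_i$ if it shares an edge with a selected vertex of some $V_j$, $j>i$. This has probability at most $t\exp(2^{i+1})p_{i+q}\le1/4$.

Every edge among the survivors lies in a single $V_i$. Apply (\ref{linear}) to the survivors in $V_i$, with the weights $\sqrt{w_v}$. The right side has expectation at least $c(\frac34-\frac12)w(V_i)$. Summing over $i$ proves the lemma.
\end{proof}

\section{Clique-free shadows: weights with few triangles}

\begin{theorem}\label{shadow}
The class of $k$-graphs with $K_r$-free shadow has gain $\log x$.
\end{theorem}

We follow the strategy of \cite{OAI}: maximize a potential adapted from Davies \cite{Da}, and show that the maximizer gives little weight to triangles. The plan of bounding the weight between two sets and then splitting vertices should also be credited to that work. Restricting to neighborhoods deterministically is due to Kang (see \cite[Section 1.4]{DDMNS}). We claim nothing new for $k=2$. For larger $k$ the potential has terms of higher degree, and we control them by optimizing over the hypergraph as well as over the weights.

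A \emph{network} is a finite set $V$ with weights $u:V\to(0,1]$ and a symmetric function $B:V^2\to[0,1]$ that vanishes on the diagonal. Write $B(a,Y)=\sum_{b\in Y}B(a,b)u_b$ and $B(A,Y)=\sum_{a\in A}u_aB(a,Y)$. The \emph{degree} of $a$ is $B(a,V)$. Put
$$M=B(V,V),\qquad T=\sum_{v,a,b}u_vu_au_bB(v,a)B(v,b)B(a,b).$$
The network is \emph{$\kappa$-sparse} if
\begin{equation}\label{sparse}
B(A,Y)\le\kappa\,u(A)\log s+u(Y)/s\qquad\text{whenever $s\ge2$ and $u(Y)\le s$.}
\end{equation}

\begin{lemma}\label{triangles}
Every $\kappa$-sparse network has $T\le C_\kappa M$, where $C_\kappa$ depends only on $\kappa$.
\end{lemma}

\begin{proof}
Suppose that all degrees are at most $\Delta$, where $\Delta\ge\Delta_0(\kappa)$ is large, and put $\delta=\Delta^{-1/4}$. We construct a $\kappa$-sparse network with degrees at most $\sqrt\Delta$ whose parameters satisfy
\begin{equation}\label{step}
M'=M,\qquad M'+T'\ge(1-12\delta)(M+T).
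\end{equation}
This suffices. Indeed, apply it with $\Delta=\Delta_0^{2^i},\Delta_0^{2^{i-1}},\dots,\Delta_0^2$, starting from a large enough $i$. The product of the factors $1-12\delta$ is at least $1/2$, and the last network has $T'\le\Delta_0M$. Hence $M+T\le2(1+\Delta_0)M$.

\emph{Balls.} Let $J=\lceil6\delta^{-1}\log\Delta\rceil$. For each $z\in V$ define
$$Y_0(z)=\{a:B(z,a)\ge\Delta^{-2}\},\qquad Y_{j+1}(z)=Y_j(z)\cup\{a:B(a,Y_j(z))\ge\Delta^{-2}\}.$$
The degree bound gives $u(Y_J(z))\le\Delta^3(1+\Delta^3)^J\le\Delta^{4J+4}$. Let $A(z)=\{v:B(v,Y_J(z))>\sqrt\Delta\}$. Apply (\ref{sparse}) to $A(z)$ and $Y_J(z)$ with $s=\Delta^{4J+5}$. Since $\kappa\log s\le\sqrt\Delta-1$, we get $u(A(z))\le1/\Delta$.

\emph{Partitions.} Fix $v$. Put $m(a)=B(v,a)u_a$ and $L(X,X')=\sum_{a\in X,b\in X'}m(a)m(b)B(a,b)$. Starting from $R=\{z:v\notin A(z)\}$, we remove pieces from $R$ for as long as $L(R,R)>\delta m(R)$.

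To find a piece, choose $z\in R$ with $\sum_{a\in R}m(a)B(z,a)>\delta$. Let $X_j=Y_j(z)\cap R$ and $g_j=m(X_j)+L(X_j,X_j)$. Then $g_0\ge\delta-1/\Delta\ge\delta/2$ and $g_J\le2\Delta^2$. As $(1+\delta)^J\ge\Delta^3$, some $j<J$ has $g_{j+1}\le(1+\delta)g_j$. The definition of $Y_{j+1}(z)$ gives $L(X_j,R\setminus X_{j+1})\le1/\Delta$, so
$$2L(X_j,R\setminus X_j)\le g_{j+1}-g_j+2/\Delta\le2\delta g_j.$$
Remove the piece $X_j$. It has $m(X_j)\le\sqrt\Delta$, because $v\notin A(z)$.

Let $\mathcal P_v$ be the partition of $V$ into these pieces and singletons. The ordered pairs separated by $\mathcal P_v$ have $L$-weight at most
$$2\sum_{z:\,v\in A(z)}u_zB(z,V)+2\delta\big(m(V)+L(V,V)\big)+\delta m(V).$$
Multiplying by $u_v$ and summing over $v$ gives at most $2M/\Delta+3\delta M+2\delta T\le4\delta(M+T)$.

\emph{Splitting.} The new network has a vertex $(v,X)$ of weight $u_v$ for every $v$ and $X\in\mathcal P_v$. Set $B'((v,X),(a,X'))=B(v,a)$ if $a\in X$ and $v\in X'$, and set it to $0$ otherwise. All degrees are at most $\sqrt\Delta$. Each old pair has exactly one lift, so $M'=M$. For the same reason $B'(A,Y)$ is at most the value of $B$ on the projections of $A$ and $Y$. Projection does not increase weights, so (\ref{sparse}) is inherited. Finally, a triangle lifts unless the partition at one of its three vertices separates the other two. This proves (\ref{step}).
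\end{proof}

Call a hypergraph $G$ \emph{admissible} if its edges have sizes between $2$ and $k$ and its shadow is $K_r$-free. Fix numbers $\lambda_v\in(0,1]$. For nonnegative weights $u$ on $V(G)$, with $P$ taken in $G$, define
$$\Phi_G(u)=\sum_vu_v\big(1+\log(\lambda_v/u_v)\big)-P(u),\qquad \Phi(G)=\max_u\Phi_G(u).$$
The maximum is attained, and a maximizer is positive because each partial derivative tends to $+\infty$ at $0$. Thus a maximizer satisfies
\begin{equation}\label{stat}
u_v=\lambda_ve^{-x_v}\le1,\qquad\text{where }x_v=b_u(\{v\}).
\end{equation}
Put $B(a,b)=b_u(\{a,b\})$ for $a\ne b$. By (\ref{stat}), setting the weights on a set $S$ to zero lowers $\Phi_G(u)$ by exactly
\begin{equation}\label{zero}
u(S)+\sum_{e:\,e\cap S\ne\emptyset}(|e\cap S|-1)u^e\ \le\ u(S)+\tfrac12B(S,S).
\end{equation}

Call $(G,u)$ \emph{reduced} if $u$ is a maximizer and $b_u(X)\le1$ for all $|X|\ge2$. If a maximizer has $b_u(X)>1$ for such an $X$, replace all edges containing $X$ by the single edge $X$. This preserves admissibility, does not increase $\alpha$, and strictly increases $\Phi$. There are finitely many hypergraphs on $V(G)$, so repeating this step leads to a reduced pair.

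\begin{lemma}\label{cross}
If $G$ is admissible and $(G,u)$ is reduced, then $(V(G),u,B)$ is a $\kappa$-sparse network for some $\kappa=\kappa(k,r)$.
\end{lemma}

\begin{proof}
Let $s\ge2$ and $u(Y)\le s$. Since $B\le1$, it suffices to show that $\{a:B(a,Y)>\kappa\log s\}$ has weight at most $1/s$. Suppose not, and take a subset $A$ of it with $1/s<u(A)\le2$.

Put $\theta=3s^2$ and $\epsilon=\theta^{-k}$. If some $a\in A$ has a shadow neighborhood in $A$ of weight more than $\epsilon u(A)$, replace $A$ by that neighborhood. This can happen fewer than $r$ times. At the end $u(A)\ge\epsilon^r/s$, and two independent samples from $\nu_a=u_a/u(A)$ are adjacent in the shadow with probability at most $\epsilon$.

First set the weights on $S=A\cup Y$ to zero. As $u(S)\le2s$, this costs at most $\theta$ by (\ref{zero}). Then give each $a\in A$ the weight $\theta\nu_a$. By (\ref{stat}), the vertex terms increase by
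$$\theta\sum_{a\in A}\nu_a\big(1+x_a-\log(\theta/u(A))\big).$$
An edge through $a$ has at most $t$ other vertices in $Y$. Hence the edges meeting $S$ exactly in $a$ now contribute at most $\theta\nu_a(x_a-B(a,Y)/t)$ to $P$. The edges meeting $S$ in a given $X\subseteq A$ of size $i\ge2$ contribute at most $\theta^i\nu^X$, because $b_u(X)\le1$. They exist only if $X$ is a clique of the shadow, so all such edges together contribute at most $\sum_{i=2}^k\theta^i\epsilon/i!\le1$.

The potential has therefore increased by at least
$$\theta\big((\kappa/t)\log s-\log(\theta^{kr+1}s)\big)-1.$$
For large $\kappa=\kappa(k,r)$ this is positive, contradicting the maximality of $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shadow}]
Let $w\le p$, $L=\log(1/p)\ge8$, $W=w(V)$ and $P(w)\le LW$. Take $\lambda=w/p$. Then $\Phi(H)\ge\Phi_H(w/2)\ge LW/4$. We show that if $G$ is admissible, $V(G)\subseteq V$ and $\Phi(G)\ge W$, then some admissible $G'$ on a subset of $V(G)$ satisfies
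$$\alpha(G')\le\alpha(G)-1,\qquad\Phi(G')\ge\Phi(G)-O(L).$$
Starting from $H$, this can be repeated $\Omega(W)$ times, which proves the theorem.

We may assume that $(G,u)$ is reduced. Choose $v$ with probability proportional to $u_v$, and let $\bar x=\E x_v$. By (\ref{stat}) and convexity, $e^LW\ge u(V(G))e^{\bar x}$. Also $W\le\Phi(G)\le u(V(G))(1+\bar x)$. Hence $\bar x\le2L$.

Let $N$ be the set of $a$ such that $\{v,a\}$ is an edge, and let $S=N\cup\{v\}$. Let $G'$ have vertex set $V(G)\setminus S$ and an edge $e\setminus\{v\}$ for every edge $e$ disjoint from $N$. Then $G'$ is admissible, and adding $v$ to an independent set of $G'$ gives an independent set of $G$. We have $B(v,N)=u(N)\le x_v$, and the shortened edges have total weight at most $x_v$. By (\ref{zero}),
$$\Phi(G)-\Phi(G')\le1+3x_v+\tfrac12B(N,N).$$
Since $B(v,a)=1$ for $a\in N$, we have $\E B(N,N)\le T/u(V(G))$. Lemmas \ref{triangles} and \ref{cross} give $T=O(M)$, and $M\le t\bar x\,u(V(G))$. So the expected loss is $O(L)$, as required.
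\end{proof}

\section{Random sets with few edges}

The shadow of an $F$-free hypergraph may contain very large cliques, even if $F$ is a loose triangle. We therefore need a criterion that involves only one pair in each edge. A \emph{marking} of $H$ assigns to every edge two distinct vertices of it, its \emph{root} and its \emph{mark}. Let $N^+(v)$ be the set of marks of the edges with root $v$. We write $H-v$ for the subhypergraph induced by $V(H)\setminus\{v\}$.

\begin{theorem}\label{soft}
Let $k\ge3$, $r\ge2$, and let $D$ be large. Suppose that $H$ has $n$ vertices, maximum degree at most $D$, and a marking in which, for every $v$, the set $N^+(v)$ spans no $K_r$ in the shadow of $H-v$. Then $\alpha(H)=\Omega(n(\gamma(D)/D)^{1/t})$, where $\gamma(x)=\log x$ if $r=2$ and $\gamma(x)=\log x/\log\log x$ otherwise.
\end{theorem}

Resampling a random set near one vertex goes back to Shearer \cite{Sh}, and Verstra\"ete and Wilson \cite{VW} applied it to weighted independent sets of hypergraphs. Our random set is allowed to contain edges, at a price for each.

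\begin{proof}
Let $e(I)$ be the number of edges inside $I$. For $0<\lambda\le1$ and $\beta\ge1$, choose $I\subseteq V(H)$ with probability proportional to $\lambda^{|I|}e^{-\beta e(I)}$. Put $y_0=12\log D$ if $r=2$, and $y_0=(\log D)^{2r}$ otherwise. We first prove that
\begin{equation}\label{few}
\E\,e(I)\le2^ky_0e^{-\beta}\,\E|I|+n/D.
\end{equation}

Fix $v$ and $W\subseteq N^+(v)$. Let $X$ count the edges inside $I$ that have root $v$ and meet $W$ exactly in their mark. Reveal $I\setminus(W\cup\{v\})$. For $a\in W$, let $n_a$ be the number of edges with root $v$ and mark $a$ whose other vertices lie in $I\setminus W$. Put $A=\{a\in W:n_a\ge1\}$, and reveal $I\cap(W\setminus A)$ as well. We now condition on the revealed set $I_0=I\setminus(A\cup\{v\})$.

For $J\subseteq A$, let $z(J)$ and $z'(J)$ be the weights of $I_0\cup J$ and $I_0\cup J\cup\{v\}$, divided by the weight of $I_0$. Put $z_a=z(\{a\})\le1$, $y=\sum_{a\in A}z_a$ and $Z=\sum_Jz(J)$. Counting the new edges gives
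$$z(J)\le\prod_{a\in J}z_a,\qquad z'(J)\le e^{-|J|}z(J),\qquad z'(J\cup\{a\})\le z_ae^{-\beta n_a}z'(J)\quad(a\notin J).$$
The first is an equality if $J$ is independent in the shadow of $H-v$. Since $n_ae^{-\beta n_a}\le e^{-\beta}$, the third gives
\begin{equation}\label{smally}
\E[X\mid I_0]\le ye^{-\beta}\Pr[v\in I\mid I_0].
\end{equation}
The second gives $\Pr[v\in I\mid I_0]\le Z^{-1}\sum_Je^{-|J|}z(J)$. We claim that this is at most $D^{-3}$ when $y\ge y_0$.

If $r=2$, it equals $\prod_a(1+z_a/e)/(1+z_a)\le e^{-y/4}$, and the claim follows. If $r\ge3$, it is at most $e^{-j}+(1+y)^j/Z$, where $j=\lceil4\log D\rceil$. Select each $a\in A$ independently with probability $z_a$. Then $Z$ is at least the expected number of subsets of the selected set that are independent in the shadow of $H-v$. With probability at least $1/2$ we select at least $y/2$ vertices, and by Ramsey's theorem $\lfloor(y/2)^{1/r}\rfloor$ of them form such a set. So $Z\ge\exp(\Omega(y^{1/r}))$. As $j=O(y^{1/(2r)})$ and $y^{1/r}\ge\log^2D$, the claim follows again.

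Use (\ref{smally}) when $y<y_0$, and the claim together with $X\le D$ otherwise. This gives $\E X\le y_0e^{-\beta}\Pr[v\in I]+D^{-2}$. For a uniformly random $W\subseteq N^+(v)$, an edge with root $v$ meets $W$ exactly in its mark with probability at least $2^{-k}$. Averaging over $W$ and summing over $v$ proves (\ref{few}).

Now put
$$\beta_0=\log\frac{100t\,2^ky_0}{\log D},\qquad\beta_1=\beta_0+\lceil\log\log D\rceil,\qquad p=\left(\frac{\log D}{4t\beta_0D}\right)^{1/t}.$$
Then $p=\Theta((\gamma(D)/D)^{1/t})$ and $\log(1/p)\ge(\log D)/(2t)$. Let $\Psi(\beta)$ be the maximum of $\mathrm{Ent}(I)-\beta\E e(I)$ over all random sets with $\E|I|\le pn$, where $\mathrm{Ent}$ denotes entropy. By the Gibbs variational principle, it is attained by one of the distributions above: take $\lambda=1$ if this is feasible, and otherwise the $\lambda<1$ for which $\E|I|=pn$.

A binomial random set of density $p$ shows that
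$$\Psi(\beta_0)\ge pn\log(1/p)-\beta_0nDp^k\ge\tfrac12pn\log(1/p).$$
Using the maximizer for $\beta$ as a candidate for $\beta+1$, we get from (\ref{few}) that
$$\Psi(\beta+1)\ge\Psi(\beta)-2^ky_0e^{-\beta}pn-n/D.$$
The total loss between $\beta_0$ and $\beta_1$ is at most $pn(\log D)/(50t)+o(pn)$. Hence $\Psi(\beta_1)\ge0.4\,pn\log(1/p)$. A random set of expected size $\xi n$ has entropy at most $\xi n\log(e/\xi)$, so the maximizer for $\beta_1$ has $\E|I|\ge pn/4$. By (\ref{few}) it has $\E e(I)\le pn/100+n/D$. Deleting one vertex from each edge of $I$ gives $\alpha(H)\ge pn/5$.
\end{proof}

\section{Lower bounds for hypergraphs with forbidden configurations}

\begin{proof}[Proof of Theorem \ref{berge}]
Suppose that the shadow has a clique of order $r'=kr^3$. For each pair $ab$ in it, choose an edge $e_{ab}$ containing that pair. In a random $r$-subset of the clique, the expected number of pairs $ab$ such that $e_{ab}$ contains a third vertex of the subset is at most $\binom r2(r-2)(k-2)/(r'-2)<1$. A subset with no such pair gives a Berge $K_r$. So the shadow is $K_{r'}$-free, and Theorem \ref{shadow} and Lemma \ref{weights} apply.
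\end{proof}

The next lemma is a standard vertex Ramsey argument; compare \cite{DHKZ}.

\begin{lemma}\label{forest}
Let $F=F_1\cup\dots\cup F_j$, where each $F_i$ embeds in a $k$-graph $K$ and shares at most one vertex with $F_1\cup\dots\cup F_{i-1}$. Then the vertices of every $F$-free $k$-graph can be colored with a bounded number of colors so that no copy of $K$ is monochromatic.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=1$ being trivial. Put $F'=F_1\cup\dots\cup F_{j-1}$. If $F_j$ is disjoint from $F'$, then either there is no copy of $F'$, or deleting the vertices of one copy leaves a $K$-free hypergraph. In both cases we are done.

Otherwise, regard $F_j$ as a subhypergraph of $K$, and let $x$ be its vertex in $F'$. Call $v$ rich if it plays the role of $x$ in $|V(F)|$ copies of $K$ that are disjoint apart from $v$. The rich vertices span no $F'$, so we color them by induction. For every other $v$ there is a set $Z(v)\not\ni v$ of bounded size that meets all copies of $K$ in which $v$ plays the role of $x$. A digraph of bounded outdegree has bounded chromatic number. So we can color these vertices with boundedly many new colors in such a way that $v$ differs in color from all of $Z(v)$.
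\end{proof}

\paragraph{Sampling.} Both remaining proofs begin by passing to a random subset, as in \cite{DLR}. Let $k\ge3$, $w\le p$ and $P(w)\le\gamma(1/p)w(V)$. Given a constant $C\ge1$, put
$$\sigma=p^{1/(2kC)},\qquad\lambda=w/\sigma,\qquad D=2k\gamma(1/p)\sigma^{-t}.$$
For small $p$ we have $\lambda_v\le D^{-C}$. Moreover $\sum_v\lambda_vb_\lambda(\{v\})=kP(\lambda)\le D\lambda(V)/2$. Delete the vertices with $b_\lambda(\{v\})>D$. The remaining vertices have total $\lambda$-weight $\Lambda\ge w(V)/(2\sigma)$. We continue to call the remaining hypergraph $H$, and write $b$ for $b_\lambda$ in it.

Let $U$ contain each vertex $v$ independently with probability $\lambda_v$. The expected number of vertices of degree more than $10D$ in $H[U]$ is at most $\Lambda/10$; delete them. In each proof we delete $O(\Lambda/D)$ further vertices in expectation, leaving a set $U'$ such that Theorem \ref{soft} applies to $H[U']$. It then follows that
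$$\alpha(H)=\Omega\big(\Lambda(\gamma(10D)/D)^{1/t}\big)=\Omega(\Lambda\sigma)=\Omega(w(V)),$$
so the class in question has gain $\gamma$.

\begin{proof}[Proof of Theorem \ref{thin}]
Let $K$ be the expansion of the multigraph on $r$ vertices in which every pair has multiplicity $r$, where $r$ is large in terms of $F$. Consider a $2$-connected block of the vertex--edge incidence graph of $F$. Each edge of $F$ in this block has exactly two incidences in it, and its other incidences are bridges. Hence the edges of the block form the expansion of a multigraph, and belong to no other such block. These expansions, together with the single edges lying on no cycle, partition $E(F)$ into connected hypergraphs $F_i$ that embed in $K$. No cycle uses edges of two of them, so they can be ordered as in Lemma \ref{forest}.

We shall apply Lemma \ref{weights} to the color class that contributes most to the sum in the theorem. It therefore suffices to show that $K$-free $k$-graphs have gain $\log x/\log\log x$.

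Let $H$ be $K$-free, and sample as above with $C=4k+1$. Call a pair \emph{heavy} if it lies in $|V(K)|$ edges that are otherwise disjoint. The heavy pairs contain no $K_r$, since $K$ could then be embedded greedily. If $aa'$ is not heavy, a maximal family of otherwise disjoint edges through it yields a set $Z(a,a')$ of bounded size that avoids $a,a'$ and meets every edge containing both.

Call a set $X$ with $2\le|X|\le k$ \emph{dense} if $b(X)\ge D^{-2(k-|X|)}$. A \emph{line} is a minimal dense set. Every edge is dense, so it contains a line. For nonempty $X$, summing over the lines $\ell\supseteq X$ of size $i$ gives
\begin{equation}\label{lines}
\sum_\ell\lambda^{\ell\setminus X}\le D^{2(k-i)}\sum_\ell\lambda^{\ell\setminus X}b(\ell)\le2^kD^{2(k-i)}b(X).
\end{equation}
We delete one vertex from each of the following configurations inside $U$.
\begin{enumerate}
\item[(a)] \emph{A line $\ell$ and an edge $f$ with $2\le|f\cap\ell|<|\ell|$.} By (\ref{lines}), the expected number of lines of size $i$ in $U$ is $O(\Lambda D^{2(k-i)+1})$. The set $f\cap\ell$ is not dense, so $b(f\cap\ell)<D^{-2(k-i+1)}$. The expected number of configurations is therefore $O(\Lambda/D)$.
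\item[(b)] \emph{Two distinct intersecting lines $\ell,\ell'$, and a vertex of $Z(a,a')\setminus(\ell\cup\ell')$ for some non-heavy pair $aa'$ in $\ell\cup\ell'$.} Here $\ell\cap\ell'$ is a singleton or is not dense, so $b(\ell\cap\ell')\le D$. By (\ref{lines}), the expected number of pairs $\ell,\ell'$ in $U$ is $O(\Lambda D^{4k})$. The extra vertex contributes a factor $O(D^{-C})$, giving $O(\Lambda/D)$.
\end{enumerate}

In each edge of $H[U']$ choose a line, and take two vertices of this line as the root and the mark. Suppose that distinct $a,a'\in N^+(v)$ lie in an edge $f$ of $H[U']-v$. There are lines $\ell\ni v,a$ and $\ell'\ni v,a'$ inside $U'$. Since $v\notin f$, the absence of (a) gives $f\cap\ell=\{a\}$ and $f\cap\ell'=\{a'\}$. In particular $\ell\ne\ell'$. If $aa'$ were not heavy, a vertex of $f\cap Z(a,a')$ would complete a configuration (b). So $aa'$ is heavy. Thus $N^+(v)$ spans no $K_r$ in the shadow of $H[U']-v$, and Theorem \ref{soft} applies.
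\end{proof}

\begin{proof}[Proof of Theorem \ref{link}]
Sample with $\gamma(x)=\log x$ and $C=9s^2$. Call a pair $X$ \emph{light} if $b(X)<D^{-3}$. Fix $v$, and let $Y$ be the set of $a\ne v$ for which $va$ is not light. Then $\lambda(Y)\le2D^4$.

Suppose that $Y\ne\emptyset$, and draw vertices from $Y$ independently with probabilities proportional to $\lambda$. Let $\pi$ be the probability that two draws form an edge with $v$. By two applications of convexity, $2s$ draws form a homomorphic image of $K_{s,s}$ in the link of $v$ with probability at least $\pi^{s^2}$. The link is $K_{s,s}$-free, so two of the draws must then coincide. Hence $\pi^{s^2}\le2s^2D^{-C}/\lambda(Y)$, and so $\pi\lambda(Y)^2=O(1/D)$. It follows that the expected number of edges in $U$ with two non-light pairs is $O(\Lambda/D)$. Delete a vertex from each of them.

Call two vertices \emph{close in $U$} if they are joined in the shadow of $H[U]$ by a path of length at most two whose vertices all have degree at most $10D$ in $H[U]$. There are $O(D^2|U|)$ such pairs. Call an edge $\{v,a,z\}\subseteq U$ \emph{bad} if $va$ is light and is close in $U\setminus\{z\}$. By independence,
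$$\Pr[z\in U\text{ and $va$ is close in }U\setminus\{z\}]\le\frac{\lambda_z}{1-\lambda_z}\Pr[va\text{ is close in }U].$$
Sum over the vertices $z$ that form an edge with $va$, and then over the light pairs $va$. The expected number of bad edges is $O(D^{-3}\cdot D^2\Lambda)$. Delete a vertex from each of them.

Every edge of $H[U']$ has a vertex lying in two of its light pairs. Take this vertex as the root, and either of the others as the mark. Let $e=\{v,a,z\}$ and $e'=\{v,a',z'\}$ have root $v$ and marks $a\ne a'$. They meet only in $v$, since otherwise $e$ would be bad. An edge $f$ containing $a$ and $a'$ would therefore miss $z$ or $z'$, say $z$. But then $e'$ and $f$ would make $va$ close in $U\setminus\{z\}$, and $e$ would be bad. So Theorem \ref{soft} applies with $r=2$, and Lemma \ref{weights} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ramsey}]
In a $P_3$-free $3$-graph on $N$ vertices, no link contains a path with three edges. So all degrees are at most $N$ and there is no $K_{1,2,2}$. Theorem \ref{link} gives $\alpha=\Omega(\sqrt{N\log N})$. Linear $3$-graphs are $P_3$-free, and Phelps and R\"odl \cite{PR} showed that they can have $\alpha=O(\sqrt{N\log N})$.
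\end{proof}

\section{Constructions avoiding hypergraphs that are not thin}

In this section we prove Theorem \ref{converse}. Fix a $k$-graph $F$ that is not thin. Let $g$ be large in terms of $F$, and let $m\to\infty$. We use the standard fact that every finite graph has a finite cover of girth greater than $g$. For an edge $e$, let $F-e$ be $F$ with this edge removed and all vertices kept. A vertex of $e$ is a joint of $e$ exactly when it is connected in $F-e$ to another vertex of $e$.

\paragraph{Stars.} This is a high-girth version of a construction of Cooper and Mubayi \cite{CM2}. Take a cover of the incidence graph between the points and the axis-parallel lines of $[m]^t$. It gives an $n$-set $V$ with $t$ partitions into cells of size $m$, whose vertex--cell incidence graph has girth greater than $g$. Order $V$. The edges of $H_1$ are the sets $\{v,a_1,\dots,a_t\}$ in which $a_i>v$ lies in the $i$th cell of $v$. We call $v$ the center.

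The average degree is at most $km^t$. Each element of an independent set $I$ is the last element of $I$ in one of its cells, so $\alpha(H_1)\le tn/m$. If $H_1$ is $F$-free for all large $m$, then $\rho_F(d)=O(d^{-1/t})$ and we are done. So assume that $F$ embeds in some $H_1$.

To each edge $e$ of $F$ associate the tree formed by the paths from its center, through the $t$ cells, to the vertices $a_i$. By the girth condition these trees have a forest as their union. In this forest the center of $e$ separates any two other vertices of $e$. So every path in $F-e$ between two vertices of $e$ uses an edge containing the center of $e$. In particular, every joint of $e$ is connected to the center in $F-e$. Taking an edge with three joints, we obtain the following.

\medskip
\noindent$(*)$ \emph{There is an edge $e$ of $F$, three of whose vertices are mutually connected in $F-e$. Moreover, some $v\in e$ lies in every edge of $F$ that shares two vertices with $e$.}

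\paragraph{Pairs.} Take a bipartite graph $Q$ of girth greater than $g$, with $N$ \emph{rows} of degree $\binom m2$ on one side and \emph{classes} of degree $b$ on the other. Give each row its own set of $m$ vertices, so that $n=mN$. Identify the pairs of vertices in a row with the edges of $Q$ at that row. Each class thus becomes a family of $b$ pairs from distinct rows.

\paragraph{Case (i): $k=2s$.} Let $b=\binom m2$, and let the edges of $H_2$ be the unions of $s$ distinct pairs from one class. The average degree is at most $km^t$. A set $I$ contains at least $|I|-N$ pairs. If it is independent, it contains at most $s-1$ pairs from each of the $N$ classes. Hence $\alpha(H_2)\le sn/m$.

Suppose that $F\subseteq H_2$. Each edge of $F$ corresponds to a star of $s$ edges in $Q$, and the union of these stars is a forest. By $(*)$, two vertices from different pairs $X,X'$ of $e$ are connected in $F-e$. The only path in the forest between their rows consists of $X$ and $X'$. So $X$ and $X'$ belong to the stars of edges $f,f'\ne e$. Two edges from the same class meet in a union of pairs, and edges of $F$ share at most three vertices. Thus $f\cap e=X$ and $f'\cap e=X'$. These sets are disjoint, contradicting $(*)$. So $H_2$ is $F$-free. Together with Spencer's bound, this proves (i).

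\paragraph{Case (ii): $k=2s+1$, $s\ge2$.} Let $h=\lceil\log m\rceil$ and $b=\lceil m^2/h\rceil$, so that there are at most $hN$ classes. We fix $m$ and let $N\to\infty$. Make the following independent uniform choices, which we call \emph{items}.
\begin{enumerate}
\item[(1)] A \emph{couple} is two distinct pairs from one class. For each couple, choose $2hm^{k-4}$ sequences of $k-4$ vertices. Each sequence forms an edge with the couple.
\item[(2)] Choose $Nh^s\lceil2\log(2eh)\rceil$ sequences consisting of a row and $s$ classes. For each sequence, take as edges all unions of one vertex from the row and one pair from each of the classes.
\end{enumerate}
Items giving sets of fewer than $k$ vertices will be removed below. The number of edges is $O(Nm^k\log h)$, so the average degree is $O(m^t\log\log m)$.

We claim that with high probability every set $I$ of $3N$ vertices contains an edge. There are at most $e^{3hN}$ such sets. If $I$ contains at least $N$ couples, it avoids all edges of type (1) with probability at most $e^{-6hN}$.

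Otherwise, let $R\le N$ be the number of rows that $I$ meets. By convexity $I$ contains at least $(9N^2/R-3N)/2\ge3N^2/R$ pairs. As it has fewer than $N$ couples, these pairs lie in at least $Y=\lceil N^2/R\rceil\ge N$ classes. Given $R$ rows and $Y$ classes, an item of type (2) lies among them with probability at least
$$\frac RN\left(\frac Y{hN}\right)^s\ge\frac Y{Nh^s}.$$
So the probability that no item does is at most $(2eh)^{-2Y}$. For each $R$ there are at most $2^N(ehN/Y)^Y\le(2eh)^Y$ choices of the rows and classes. A union bound proves the claim.

Enlarge $Q$ to a multigraph by adding a node for each item. An item of type (1) is joined to its class and to the rows of its random vertices. An item of type (2) is joined to its row and its classes. The non-random part has degrees bounded independently of $N$ and girth greater than $g$. There are $O(N^j)$ possible cycles of length at most $g$ with $j$ random edges, each present with probability $O(N^{-j})$. So with high probability only $o(N)$ items lie on such cycles. Removing them deletes $o(N)$ edges. What remains is a $k$-graph $H_3$ with $\alpha(H_3)\le4n/m$. The parts of each edge, namely its pairs and single vertices, lie in distinct rows.

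Suppose that the linear $k$-graph $F$ lies in $H_3$. To each edge of $F$ associate the tree that joins its item to the rows of its parts, passing through the class and the pair when the part is a pair. The union of these trees is again a forest. By $(*)$, two vertices from different parts of $e$ are connected in $F-e$. The path between their rows in the tree of $e$ is therefore covered by the trees of other edges. If $e$ has type (2), this path uses a pair of $e$, contradicting linearity. If $e$ has type (1), it uses either a pair of $e$ or the item of $e$, and that item belongs to no other edge. So $H_3$ is $F$-free. Taking $m=\Theta((d/\log\log d)^{1/t})$ proves (ii). \qed

\section{Concluding Remarks}

We have not been able to remove the factor $\log\log d_v$ from Theorem \ref{thin}, although we expect (\ref{target}) to hold for every thin $F$. The method of Section 3 does not apply as it stands. The link of a selected vertex may contain large cliques, and the proof of Lemma \ref{cross} then fails.

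The classification is incomplete for $k=3$, and for the non-linear $F$ with $k\ge5$ that Theorems \ref{thin} and \ref{converse} do not cover. Theorem \ref{link} shows that the answer for triple systems must be different. We also do not know whether the factor $\log\log d$ in Theorem \ref{converse}(ii) is needed.

Finally, the conjecture of Frieze and Mubayi concerned the chromatic number. The constructions of Section 6 give lower bounds for it as well, but we have not proved coloring analogues of Theorems \ref{berge}, \ref{thin} and \ref{link}.

\end{document}
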